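# Sharp Throughput Bounds for Full-Duplex Wireless Networks with Arbitrary Fading

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how much throughput full-duplex (FD) radios can add to a Poisson ALOHA network with arbitrary fading. Let $\alpha>2$ be the path loss exponent, $\delta=2/\alpha$, and $h_1,h_2$ the fading coefficients of the two nodes of an interfering link. The gain over half-duplex (HD) operation is at most $G=2\mathbb E h_1^\delta/\mathbb E(h_1+h_2)^\delta\le 2^{1-\delta}$, for all link distances and all local power and rate control. This constant is the best possible for every fading law. With imperfect self-interference cancellation, we give a sharp condition for HD to be optimal. We show that the optimal network is FD-only or HD-only outside a window that closes at high signal-to-interference ratio (SIR) thresholds, and that this window cannot be removed. For Rayleigh fading, we also bound the gain under optimal scheduling by an explicit quantity that is below $2$ and tends to $2^{1-\delta}$.

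## I. Introduction

A FD radio transmits and receives in the same band at the same time. Self-interference cancellation has made such radios practical [2], and on an isolated link they can double the rate. In a network, the second transmission also disturbs all other links, so the gain is smaller.

For the protocol model, this loss was quantified in [3], and approximations for CSMA were derived in [4]. The reference result for the SIR model is due to Tong and Haenggi [1]. They considered ALOHA with Rayleigh fading, equal powers and a common link distance. They proved that a FD-only or a HD-only network maximizes the throughput. They also bounded the gain by $2\kappa/(1+\delta)$, where $\kappa\le1$ accounts for the residual self-interference. Related analyses cover multi-tier networks [5], power control [6] and unslotted ALOHA [7].

These stochastic geometry results rely on Rayleigh fading, which turns the success probability into a Laplace transform. Comparisons of Laplace transforms carry over to fading laws with a completely monotone tail [8]. They do not cover, for example, Nakagami fading with parameter above one or channels without fading.

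In this paper, the interference is bounded in the usual stochastic order, which removes the restriction on the fading. The main results are as follows.

- The throughput optimization of [1] is extended to arbitrary fading and link distances (Theorem 4).
- The largest ALOHA gain is exactly $G$, even with power and rate control (Theorem 5). Its maximum over all fading laws is $2^{1-\delta}$. For $\alpha=4$ this is $\sqrt2$, while Rayleigh fading gives $4/3$.
- Two conclusions of [1] fail in general. HD can beat FD under perfect cancellation, and a mixed network can beat both pure networks (Proposition 6).
- It was suggested in [1] that better medium access control (MAC) may increase the gain. We bound the gain under optimal scheduling and confirm the suggestion for $\alpha\ge8$ at high thresholds (Theorem 7).

## II. Network Model

The links form an independently marked Poisson point process (PPP) of density $\lambda$ on $\mathbb R^2$. The link at $x$ joins the nodes $x$ and $x+a$. Its mark $\xi$ contains the displacement $a$, the transmit powers $P_1,P_2\ge0$ of the two nodes, and the channel gains $g_1,g_2$ of the two directions, including path loss. It may also contain other local variables, such as rates.

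The law of $\xi$ is arbitrary, subject to $0<\mathbb E(P_1^\delta+P_2^\delta)<\infty$. In particular, a link may adapt its powers to its own length and channel. It is silent, HD or FD if zero, one or two of its powers are positive. We call any such network an *ALOHA network*.

The interference at the typical receiver, placed at the origin, is
$$I=\sum_i\left(P_{i1}h_{i1}\|x_i\|^{-\alpha}+P_{i2}h_{i2}\|x_i+a_i\|^{-\alpha}\right).\tag{1}$$
The fading pairs are i.i.d. copies of $(h_1,h_2)$ and independent of everything else. We assume only that $(h_1,h_2)$ is nonnegative and exchangeable, and that $h\triangleq h_1$ satisfies $0<\mathbb Eh^\delta<\infty$. By Slivnyak's theorem [9], $I$ is independent of the mark of the typical link. Direction 1 of that link has
$$\mathrm{SINR}_1=\frac{P_1g_1}{I+\beta P_2/K+W},\tag{2}$$
and direction 2 is symmetric. As in [1], $\beta\ge0$ is the residual self-interference-to-power ratio and $K$ is a propagation constant. $W\ge0$ is the noise power. Define
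$$G\triangleq\frac{2\,\mathbb Eh^\delta}{\mathbb E(h_1+h_2)^\delta}.\tag{3}$$
Subadditivity and concavity of $t^\delta$ give $1\le G\le2^{1-\delta}$, with equality on the right if and only if $h_1=h_2$ almost surely.

Two special cases will be used.

- In the *basic model*, $W=0$, active nodes have unit power, and a transmission succeeds if its SIR exceeds $\theta$. The mode of a link is independent of $(a,g_1,g_2)$. Both gains have the law of a variable $g$ with $0<\mathbb Eg^\delta<\infty$. The densities of HD and FD links are $\lambda_1$ and $\lambda_2$.
- The *Rayleigh model* of [1] is the basic model with $\|a\|=R$ and with $h_1,h_2,gR^\alpha$ independent unit exponentials.

## III. Success Probability

### A. Bounds for arbitrary fading

The key fact is that separating transmitters never reduces the area in which their total power exceeds a given level.

**Lemma 1.** *Let $a_1,\dots,a_n\in\mathbb R^2$, $c_1,\dots,c_n\ge0$ and $t>0$. Then*
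$$\Big|\Big\{x:\sum_kc_k\|x-a_k\|^{-\alpha}>t\Big\}\Big|\ge\pi\Big(\frac1t\sum_kc_k\Big)^{\delta}.$$

This inequality is implicit in free probability, where it follows from the bound $1/\pi$ on the density of certain Brown measures [10, Thm. 7.10]. The auxiliary function $v$ below comes from that literature [10], [11]. We give a direct proof.

*Proof:* By scaling, assume that $c_k>0$ and $\sum c_k=t=1$. Write $y_k=x-a_k$. By Jensen's inequality, the set in question contains the bounded open set $E=\{x:\sum c_k\|y_k\|^{-2}>1\}$. It suffices to show that $|E|\ge\pi$.

Let $v(x)$ be the least $v\ge0$ with $\sum c_k/(\|y_k\|^2+v)\le1$, and put
$$p_k=\frac{c_k}{\|y_k\|^2+v(x)},\qquad \Psi(x)=\sum_kp_ky_k.$$
If every $\|y_k\|^2$ changes by at most $\Delta$, then $v$ changes by at most $\Delta$. Moreover, $\|y_k\|^2+v\ge c_k$. Hence $v$ and $\Psi$ are locally Lipschitz.

Outside $E$, the function $v$ takes its minimum value $0$, so $\nabla v=0$ almost everywhere there. Since $y/\|y\|^2$ is divergence-free, $\operatorname{div}\Psi=0$ almost everywhere outside $E$.

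In $E$ we have $\sum p_k=1$. With $q_k=p_k^2/c_k$, we get $\nabla p_k=-q_k(2y_k+\nabla v)$. Summing over $k$ gives $\nabla v=-2\bar y$, where $\bar y=\sum q_ky_k/\sum q_k$. Therefore
$$\operatorname{div}\Psi=2+\sum_k\nabla p_k\cdot y_k=2-2\sum_kq_k\|y_k-\bar y\|^2\le2.$$
On a large circle, $\Psi=\sum c_ky_k/\|y_k\|^2$ has flux $2\pi$. The divergence theorem yields $2\pi\le2|E|$. ∎

Let $U_1<U_2<\cdots$ be a unit-rate PPP on $(0,\infty)$, and let $S\triangleq\sum_nU_n^{-1/\delta}$. This is a positive stable variable with $\mathbb Ee^{-sS}=\exp(-\Gamma(1-\delta)s^\delta)$. We write $\le_{\rm st}$ for the usual stochastic order.

**Theorem 2.** *In any ALOHA network, with $C\triangleq\pi\lambda\,\mathbb E(P_1h_1+P_2h_2)^\delta$,*
$$C^{1/\delta}S\le_{\rm st}I\le_{\rm st}(2C)^{1/\delta}S.\tag{4}$$
*If no link is FD, the left relation is an equality in distribution.*

*Proof:* The positive terms of (1) form a PPP on $(0,\infty)$. The mean number of terms above $t$ is $N(t)=\lambda\mathbb E|B_t|$, where
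$$B_t=\{x:P_1h_1\|x\|^{-\alpha}+P_2h_2\|x+a\|^{-\alpha}>t\}.$$
Let $r=((P_1h_1+P_2h_2)/t)^{1/\alpha}$. The set $B_t$ lies in the union of the disks of radius $r$ centered at $0$ and $-a$. Together with Lemma 1, this gives
$$\pi r^2\le|B_t|\le\min\{2\pi r^2,\ \pi r^2+2r\|a\|\}.\tag{5}$$
Thus $Ct^{-\delta}\le N(t)\le2Ct^{-\delta}$, with equality on the left if no link is FD.

Let $N^{-1}(v)=\inf\{t>0:N(t)\le v\}$. The points $N^{-1}(U_n)$ form a PPP with the same mean measure as the terms of (1), so $I\overset{d}{=}\sum_nN^{-1}(U_n)$; this is the representation of [12]. Since $(C/v)^{1/\delta}\le N^{-1}(v)\le(2C/v)^{1/\delta}$, (4) follows. ∎

Inserting (4) into (2) bounds the success probability for any law of the desired channel. In the Rayleigh model, the left relation recovers the upper bound of [1]. Level sets such as $B_t$ also appear in [13], for a transmitter and its mirror image.

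### B. Tightness at high thresholds

In the basic model, we replace $(\lambda_1,\lambda_2)$ by a load $m>0$ and a FD share $w\in[0,1]$:
$$(1-w)m=\pi\theta^\delta\lambda_1\mathbb Eh^\delta,\qquad wm=\pi\theta^\delta\lambda_2\mathbb E(h_1+h_2)^\delta.\tag{6}$$
Write $J_{m,w}=\theta I$. By Theorem 2, $J_{m,0}\overset d=m^{1/\delta}S\le_{\rm st}J_{m,w}$.

**Lemma 3.** *There is $c=c(\alpha)>0$ such that $|\mathbb Ee^{-\mathrm iuJ_{m,w}}|\le e^{-cmu^\delta}$ for all $u>0$. For each compact interval $M\subset(0,\infty)$, there is a function $\varepsilon_M(\theta)$, tending to $0$ as $\theta\to\infty$, such that*
$$|\mathbb P(J_{m,w}<y)-\mathbb P(J_{m,w'}<y)|\le\varepsilon_M(\theta)|w-w'|$$
*for all $m\in M$, $w,w'\in[0,1]$ and $y\in\mathbb R$.*

*Proof:* The mean number of terms of $\theta I$ above $t$ has the form $m[(1-w)t^{-\delta}+wN_\theta(t)]$. By (5), $t^{-\delta}\le N_\theta(t)\le2t^{-\delta}$. The radius in (5) is now proportional to $\theta^{1/\alpha}$, so dominated convergence gives $N_\theta(t)\to t^{-\delta}$ as $\theta\to\infty$. We have
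$$\mathbb Ee^{-\mathrm iuJ_{m,w}}=e^{-m(1-w)\psi_\infty(u)-mw\psi_\theta(u)},\qquad\psi_\theta(u)=\int_0^\infty\big(1-e^{-\mathrm iuN_\theta^{-1}(v)}\big)dv,$$
where $\psi_\infty$ is defined with $v^{-1/\delta}$ in place of $N_\theta^{-1}(v)$.

The integrand is bounded in modulus by $\min\{2,u(2/v)^{1/\delta}\}$. Hence $|\psi_\theta(u)|=O(u^\delta)$ uniformly in $\theta$, and $\psi_\theta(u)\to\psi_\infty(u)$. For $2u^\delta\le v\le3u^\delta$, we have $3^{-1/\delta}\le uN_\theta^{-1}(v)\le1$. So $\operatorname{Re}\psi_\theta(u)\ge cu^\delta$ with $c=1-\cos(3^{-1/\delta})$, and the same holds for $\psi_\infty$. This proves the first claim.

It follows that $J_{m,w}$ has a density and that
$$\mathbb P(J_{m,w}<y)=\frac12+\frac1\pi\int_0^\infty\operatorname{Im}\big(e^{\mathrm iuy}\,\mathbb Ee^{-\mathrm iuJ_{m,w}}\big)\frac{du}u,\tag{7}$$
which is continuous in $(m,w)$. Differentiating in $w$ gives the second claim with
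$$\varepsilon_M(\theta)=\frac{\max M}\pi\int_0^\infty|\psi_\theta(u)-\psi_\infty(u)|\,e^{-cu^\delta\min M}\frac{du}u.$$
This tends to $0$ by dominated convergence. ∎

## IV. Throughput Analysis

### A. Problem statement

In the basic model, let $b\triangleq\theta\beta/K$. The throughput is
$$T=\log(1+\theta)\big[\lambda_1\mathbb P(\theta I<g)+2\lambda_2\mathbb P(\theta I+b<g)\big].$$
Let $T_{\max}$, $T^{\rm HD}_{\max}$ and $T^{\rm FD}_{\max}$ be its suprema over all densities, over $\lambda_2=0$, and over $\lambda_1=0$. The throughput gain is $\mathrm{TG}\triangleq T^{\rm FD}_{\max}/T^{\rm HD}_{\max}$. Define
$$V(b)\triangleq\sup_{m>0}m\,\mathbb P(m^{1/\delta}S+b<g),\qquad\kappa\triangleq\frac{V(b)}{V(0)}.$$
Since $S^{-\delta}\le U_1$, the variable $(g/S)^\delta$ has a finite mean. Hence $m\,\mathbb P(m^{1/\delta}S<g)$ tends to $0$ as $m\to0$ and as $m\to\infty$, and $0<V(0)<\infty$. By (6),
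$$T^{\rm HD}_{\max}=\frac{V(0)\log(1+\theta)}{\pi\theta^\delta\,\mathbb Eh^\delta}.\tag{8}$$
In the Rayleigh model, $G=2/(1+\delta)$ and $\kappa=e^{-bR^\alpha}$, which is the factor $\kappa$ of [1].

### B. Throughput optimization

**Theorem 4.** *In the basic model, there is a function $\eta=\eta(\theta)$, independent of $\beta$ and tending to $0$ as $\theta\to\infty$, such that the following hold for all $\theta$ and $\beta$.*

1. *$G\kappa-\eta\le\mathrm{TG}\le G\kappa$, and $T_{\max}\le\max\{1,G\kappa\}\,T^{\rm HD}_{\max}$.*
2. *If $G\kappa<1$ or $\mathrm{TG}<1-\eta$, every maximizer of $T$ is HD-only. If $\mathrm{TG}>1+\eta$, every maximizer is FD-only.*
3. *$T_{\max}\le\max\{T^{\rm HD}_{\max},T^{\rm FD}_{\max}\}+\frac\eta4T^{\rm HD}_{\max}$.*

*Proof:* Let $A_b(m,w)=\mathbb P(J_{m,w}+b<g)$. By (6) and (8),
$$\Theta(m,w)\triangleq\frac T{T^{\rm HD}_{\max}}=\frac m{V(0)}\big[(1-w)A_0(m,w)+wGA_b(m,w)\big].$$
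Theorem 2 gives $mA_b(m,w)\le mA_b(m,0)\le V(b)$, so
$$\Theta(m,w)\le1-w+wG\kappa.$$
This proves the upper bounds in 1) and the case $G\kappa<1$ of 2).

For each integer $k\ge2$, choose a compact interval $M_k\subset(0,\infty)$ outside which $GmA_0(m,0)<V(0)/k$. Outside $M_k$ we have $\Theta<1/k$. So $\Theta$ attains its maximum, and only at points with $m\in M_k$. Let $k=k(\theta)\to\infty$ so slowly that
$$\eta\triangleq\max\Big\{\frac1k,\ \frac{G\,\varepsilon_{M_k}(\theta)\max M_k}{V(0)}\Big\}\to0.$$
For $m\in M_k$, Lemma 3 with $y=g-b$ gives
$$\frac{GmA_b(m,w)}{V(0)}\le\frac{GmA_b(m,1)}{V(0)}+\eta(1-w)\le\mathrm{TG}+\eta(1-w).$$
In particular, $GmA_b(m,0)/V(0)\le\mathrm{TG}+\eta$. This last bound also holds outside $M_k$, because $1/k\le\eta$. Taking the supremum over $m$ gives $G\kappa\le\mathrm{TG}+\eta$.

Finally, for $m\in M_k$,
$$\Theta(m,w)\le1-w+w\,\mathrm{TG}+\eta\,w(1-w).$$
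If $\mathrm{TG}>1+\eta$, the right side is below $\mathrm{TG}$ unless $w=1$. If $\mathrm{TG}<1-\eta$, it is below $1$ unless $w=0$. It never exceeds $\max\{1,\mathrm{TG}\}+\eta/4$. ∎

The product $G\kappa$ depends on $\theta$ and $\beta$ only through $b$. So for a given $b$, a HD-only network is optimal at every threshold *if and only if* $G\kappa\le1$. For example, with link distance $R$ and no fading, $\kappa=(1-bR^\alpha)_+^\delta$, and the condition becomes
$$\beta\ge\frac{K(1-2^{1-\alpha/2})}{\theta R^\alpha}.$$

### C. Comparison of FD with HD

We now return to general ALOHA networks. Let an active direction $k$ earn $f_k(\xi,\mathrm{SINR}_k)\ge0$, where $f_k$ is nondecreasing in its second argument. This covers fixed thresholds, locally chosen rates and the Shannon rate. The throughput is
$$T=\lambda\sum_{k=1}^2\mathbb E\big[\mathbf 1\{P_k>0\}f_k(\xi,\mathrm{SINR}_k)\big].$$
The *split network* is the HD network with link density $2\lambda/G$ in which each link draws a mark $\xi$ and a uniform $k\in\{1,2\}$, and operates only direction $k$, with power $P_k$ and reward $f_k$. It has $1/G$ times as many transmissions, with the same distribution of distances, powers and rates.

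**Theorem 5.** *Consider any ALOHA network, with any $\beta\ge0$ and $W\ge0$.*

1. *Given its mark, each transmission has a stochastically no smaller SINR in the split network. Hence*
$$T\le G\,T^{\rm split}\le2^{1-\delta}\,T^{\rm split}.$$
2. *Suppose that the reward is $\log(1+\theta)\mathbf 1\{\mathrm{SINR}>\theta\}$, that $g_1,g_2$ are distributed as $g$, and that the powers are independent of these gains. Then $T\le G\,T^{\rm HD}_{\max}$, where $T^{\rm HD}_{\max}$ is the constant-power optimum (8).*
3. *For every law of $(h_1,h_2)$, the constant $G$ cannot be reduced in 1) or 2).*

*Proof:* When $h_1+h_2>0$, concavity gives
$$(P_1h_1+P_2h_2)^\delta\ge(h_1+h_2)^\delta\,\frac{h_1P_1^\delta+h_2P_2^\delta}{h_1+h_2}.$$
By exchangeability, $\mathbb E[h_k(h_1+h_2)^{\delta-1}]=\frac12\mathbb E(h_1+h_2)^\delta=\mathbb Eh^\delta/G$, where the integrand is read as $0$ if $h_1+h_2=0$. Therefore
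$$C\ge C'\triangleq\frac{\pi\lambda}G\,\mathbb Eh^\delta\,\mathbb E(P_1^\delta+P_2^\delta).$$
By Theorem 2, the interference in the split network has the law of $C'^{1/\delta}S$, which is stochastically at most $I$. The split network has no self-interference. This proves 1).

For 2), condition on $P_k>0$ and use the definition of $V(0)$ with $m=\theta^\delta C'/P_k^\delta$. The success probability is at most $V(0)P_k^\delta/(\theta^\delta C')$. Summing over $k$ gives
$$T\le\frac{\lambda\log(1+\theta)V(0)\,\mathbb E(P_1^\delta+P_2^\delta)}{\theta^\delta C'}=G\,T^{\rm HD}_{\max}.$$

For 3), take the basic model with $\beta=0$. There $T^{\rm split}\le T^{\rm HD}_{\max}$, and Theorem 4 gives $\mathrm{TG}\to G$ as $\theta\to\infty$. ∎

For independent Nakagami fading with parameter $\mu$,
$$G=\frac{2\,\Gamma(\mu+\delta)\Gamma(2\mu)}{\Gamma(\mu)\Gamma(2\mu+\delta)}.$$
At $\alpha=4$, this equals $4/3$ for $\mu=1$ and $48/35$ for $\mu=2$, and it tends to $\sqrt2$ as $\mu\to\infty$.

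### D. Limits of the FD/HD dichotomy

In the Rayleigh model, FD is always optimal when $\beta=0$, and mixing the modes never helps [1]. Neither statement extends to the basic model. The second fails even for Rayleigh fading if the link distance is random, a case that [1] expected to behave in the same way.

**Proposition 6.**

1. *Let $\alpha=4$, $\|a\|=g=h_1=h_2=1$ and $\beta=0$. For all sufficiently small $\theta$, every maximizer of $T$ is HD-only, and $\mathrm{TG}<1$.*
2. *For every $\alpha>2$ and independent Rayleigh fading, there are $\theta$, $\beta$ and a link distance taking two values such that $T_{\max}>\max\{T^{\rm HD}_{\max},T^{\rm FD}_{\max}\}$.*

*Proof of 1):* Put $z=\pi^{3/2}\sqrt\theta(\lambda_1+2\lambda_2)$ and $q=2\lambda_2/(\lambda_1+2\lambda_2)$. Then $T$ is proportional to $z\,\mathbb P(\theta I<1)$. For $\operatorname{Re}s\ge0$, the Laplace functional of the PPP gives
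$$\mathbb Ee^{-s\theta I}=\exp\Big(-z\sqrt s+\frac{zq\,\phi(s)}{2\pi^{3/2}}\Big),\qquad\phi(s)=\int_{\mathbb R^2}\big(1-e^{-s\|x\|^{-4}}\big)\big(1-e^{-s\|x+a'\|^{-4}}\big)dx,$$
where $\|a'\|^{-4}=\theta$.

By symmetry, $\phi$ is twice the integral over the half-plane nearer to $0$ than to $-a'$. There, the second factor is at most $16\theta|s|$ in modulus. For fixed $x$, it is asymptotic to $\theta s$ as $\theta\to0$. The first factor is at most $\min\{2,|s|\|x\|^{-4}\}$ in modulus. Hence $|\phi(s)|/\theta=O(|s|^{3/2})$ uniformly in $\theta$, and $\phi(s)/\theta\to2\pi^{3/2}s^{3/2}$.

Now differentiate (7) in $q$. Since $z/m$ lies between two positive constants, Lemma 3 provides a dominating function. As $\theta\to0$, uniformly in $q$ and locally uniformly in $z>0$,
$$\frac1\theta\frac{\partial}{\partial q}\mathbb P(\theta I<1)\to\frac1\pi\int_0^\infty\operatorname{Re}\big(e^{\mathrm iu}z\sqrt{\mathrm iu}\,e^{-z\sqrt{\mathrm iu}}\big)du=-z\frac{d}{dz}\Big(\frac{ze^{-z^2/4}}{2\sqrt\pi}\Big).\tag{9}$$
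Here we used that the law with Laplace transform $e^{-z\sqrt s}$ has density $ze^{-z^2/4}/(2\sqrt\pi)$ at $1$. The limit (9) is negative for $0<z<\sqrt2$.

At $q=0$, the objective is $z\operatorname{erfc}(z/2)$. The bound $\operatorname{erfc}(z/2)<2e^{-z^2/4}/(z\sqrt\pi)$ shows that its derivative is negative for $z\ge\sqrt2$. So all its maximizers lie in $(0,\sqrt2)$.

By the proof of Theorem 4, the maximizers of $T$ have $z$ in a fixed compact interval. On that interval, the objective is $z\operatorname{erfc}(z/2)+O(\theta)$ by (9). For small $\theta$, they therefore lie in a fixed compact subset of $(0,\sqrt2)$. There the objective is strictly decreasing in $q$, which forces $q=0$. ∎

*Proof of 2):* Let $k_s(x)=s/(s+\|x\|^\alpha)$. The exponents of [1] for HD and FD interferers are
$$H(s)=\int k_s(x)\,dx,\qquad F(s,R)=2H(s)-\int k_s(x)k_s(x+a)\,dx,\quad\|a\|=R.$$
They are smooth, $H(s)\propto s^\delta$, and $F(s,R)=R^2F(sR^{-\alpha},1)$.

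Put $b_0(\theta)=\ln(2H(\theta)/F(\theta,1))$ and $d=\theta b_0'(\theta)$. Since $\int k_s^2=(1-\delta)H(s)$, the Cauchy–Schwarz inequality gives $0<b_0<\ln(2/(1+\delta))$. The upper value is the limit as $\theta\to\infty$, because $F(\theta,1)/H(\theta)\to1+\delta$ [1]. So $d>0$ somewhere. Also, $d\ge2b_0$ cannot hold everywhere, as $b_0$ is bounded. By continuity, we can fix $\theta$ with $0<d<2b_0$.

Let $\|a\|^\alpha=1\pm\sigma$ with equal probabilities, and choose $\beta$ so that $b=b_0+\zeta\sigma^2$. With $F_\sigma(\cdot)=\frac12\sum_\pm F(\cdot,(1\pm\sigma)^{1/\alpha})$,
$$\frac T{\log(1+\theta)}=\frac12\sum_{s=1\pm\sigma}(\lambda_1+2\lambda_2e^{-bs})\,e^{-\lambda_1H(\theta s)-\lambda_2F_\sigma(\theta s)}.$$
This is smooth and even in $\sigma$. Set $\lambda_1=n(1-q)/H(\theta)$ and $\lambda_2=nq/F(\theta,1)$. Uniformly for bounded $n$ and $q\in[0,1]$,
$$\frac{H(\theta)\,T}{\log(1+\theta)}=ne^{-n}+\sigma^2Q(n,q)+O(\sigma^4).$$
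Let $\chi(s)=(1-q)s^\delta+qF(\theta s,1)/F(\theta,1)$. Taylor expansion gives
$$e\,Q(1,q)=\tfrac12\big[(1-q)\chi'^2+q(\chi'+b_0)^2-\chi''\big]+(c_0-\zeta)q,$$
where the derivatives are taken at $s=1$, and the constant $c_0$ comes from expanding $F_\sigma$.

Now $\chi'=\delta-qd$, and $\chi''$ is affine in $q$. So $eQ(1,q)$ is quadratic in $q$ with leading coefficient $d(d-2b_0)/2<0$. Choose $\zeta$ so that $Q(1,0)=Q(1,1)$. Then $Q(1,\frac12)>Q(1,0)$.

The throughput decays exponentially in $n$, uniformly for small $\sigma$. Hence the maximizing $n$ of each pure network tends to $1$, and both normalized pure optima equal $e^{-1}+\sigma^2Q(1,0)+o(\sigma^2)$. For small $\sigma$, the point $(n,q)=(1,\frac12)$ is strictly better. ∎

### E. Optimally scheduled networks

We keep the Rayleigh fading, equal powers and link distance $R$ of [1], but drop the Poisson assumption. A *schedule* is any finite collection of links whose nodes lie in a square of side $L$.

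Let $\tau^{\rm HD}(\theta)$ be the upper limit, as $L\to\infty$, of $L^{-2}$ times the supremum over HD schedules of the expected number of successful transmissions. Define $\tau^{\rm FD}(\theta)$ in the same way, and let $\mathrm{TG}^*\triangleq\tau^{\rm FD}/\tau^{\rm HD}$. These suprema cover all MAC protocols for FD-only or HD-only networks that do not observe the instantaneous fading.

A lattice of links shows that $\tau^{\rm HD}>0$. It is finite because, if a unit square holds $n$ receivers, their success probabilities are exponentially small in $n$.

**Theorem 7.** *For all $\theta>0$ and $\beta\ge0$, with $\kappa=e^{-\theta R^\alpha\beta/K}$,*
$$\mathrm{TG}^*\le\kappa\min\left\{1+\theta,\ 2^{1-\delta}\left(1+\frac{2^{1/\alpha}-1}{\sqrt{1+(2\theta)^\delta}}\right)^2\right\}<2.\tag{10}$$
*For $\beta=0$,*
$$2(\sqrt2-1)^\delta\le\liminf_{\theta\to\infty}\mathrm{TG}^*\le\limsup_{\theta\to\infty}\mathrm{TG}^*\le2^{1-\delta}.$$

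*Proof:* By scaling, take $R=1$.

*From FD to HD.* A node of a FD schedule succeeds with probability $\kappa\Pi$, where $\Pi=\prod_j[(1+y_j)(1+y_j')]^{-1}$. Here $y_j,y_j'$ are $\theta$ times the path gains from the two nodes of another link $j$.

Orient every link by an independent fair coin. The node becomes a receiver with probability $1/2$. Given this, its mean success probability at threshold $2\theta$ is
$$\prod_j\frac12\Big(\frac1{1+2y_j}+\frac1{1+2y_j'}\Big)\ge\Pi,$$
by the AM–GM inequality and $1+2y\le(1+y)^2$. Hence $\tau^{\rm FD}(\theta)\le2\kappa\,\tau^{\rm HD}(2\theta)$.

Alternatively, replace each oriented link by two coincident copies and keep the threshold $\theta$. Each copy has mean success probability
$$\frac1{1+\theta}\prod_j\frac12\Big(\frac1{(1+y_j)^2}+\frac1{(1+y_j')^2}\Big)\ge\frac\Pi{1+\theta}.$$
The copies can be separated slightly at arbitrarily small cost. Hence $\tau^{\rm FD}(\theta)\le\kappa(1+\theta)\tau^{\rm HD}(\theta)$.

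*Pruning.* Given a HD schedule at threshold $\vartheta$, delete links one at a time as long as a deletion does not decrease the sum of the success probabilities $p_i$. All remaining $p_i$ are then positive.

Let $D_{ij}$ be the distance from receiver $i$ to transmitter $j\ne i$. Deleting link $j$ would lose $p_j$ and multiply $p_i$ by $1+\vartheta D_{ij}^{-\alpha}$. So $p_j>\vartheta D_{ij}^{-\alpha}p_i$. Multiplying by the same inequality with $i$ and $j$ exchanged gives $D_{ij}D_{ji}>\vartheta^\delta$. Since $D_{ji}\le D_{ij}+2$,
$$D_{ij}+1>\sqrt{1+\vartheta^\delta}.\tag{11}$$

*Contraction.* Take a pruned schedule at threshold $2\theta$. Let $\gamma=2^{-1/\alpha}$ and
$$c=\gamma+\frac{1-\gamma}{\sqrt{1+(2\theta)^\delta}}<1.$$
Scale the plane by $c$. Then move each transmitter a distance $1-c$ away from its receiver, which restores the unit link length. By (11), the new cross distances are at least $c(D_{ij}+1)-1\ge\gamma D_{ij}$.

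At threshold $\theta$, every link therefore succeeds with probability at least $p_i$. The new schedule fits in a square of side $cL+2$. Thus $\tau^{\rm HD}(2\theta)\le c^2\tau^{\rm HD}(\theta)$, and $\mathrm{TG}^*\le2\kappa c^2$. This completes the proof of (10) and of the bound on the upper limit.

*Lower bound.* Let $\beta=0$, and fix $\rho>\rho_0>0$ with $\rho_0^{-\alpha}<\sqrt2-1$. Take a pruned HD schedule at threshold $\theta$. Dilate its receiver positions by $\rho$ and attach a unit-length FD link to each.

The nodes of links $i$ and $j$ are at distance at least $\rho(D_{ij}-1)-2$. By (11), this is at least $\rho_0D_{ij}$ for large $\theta$. Also by (11), $y=\theta D_{ij}^{-\alpha}\le1+o(1)$ uniformly. So for large $\theta$ we have $(1+\rho_0^{-\alpha}y)^2\le1+y$.

Both nodes of link $i$ then succeed with probability at least $p_i$, so $\mathrm{TG}^*\ge2\rho^{-2}$. Let $\rho^{-\alpha}\uparrow\sqrt2-1$. ∎

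For $\alpha=4$, evaluating (10) at $\theta=0.8$ and using the monotonicity of its two terms gives $\mathrm{TG}^*\le1.8$ at every threshold. For $\alpha\ge8$, we have $(1+\sqrt2)^\delta<1+\delta$. In that range, optimal scheduling at high thresholds has a strictly larger gain than the ALOHA limit $2/(1+\delta)$.

## V. Conclusion

For ALOHA, the largest FD gain is $G=2\mathbb Eh^\delta/\mathbb E(h_1+h_2)^\delta$ for every fading law, and it never exceeds $2^{1-2/\alpha}$, even with local power and rate control. With residual self-interference, the product $G\kappa$ gives a sharp condition for HD to be optimal. A pure network is optimal outside a vanishing window around the break-even point, but mixing can be strictly better inside it.

For optimal scheduling, our result is less complete. Under Rayleigh fading, the gain is always below $2$, and it is at most $2^{1-2/\alpha}$ in the high-threshold limit. We have not determined that limit exactly, nor whether $2^{1-2/\alpha}$ bounds the scheduled gain at every finite threshold.
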